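\documentclass[11pt]{amsart}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\title{Explicit test functions for eigenvalue bounds on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ariturk's upper bounds for the Laplace eigenvalues of a finite metric graph, including their sharpness for trees.
The improvement due to Berkolaiko, Kennedy, Kurasov, and Mugnolo is obtained at the same time.
The proof consists of writing down a space of piecewise sine functions on a tree and counting its dimension.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns upper bounds for the eigenvalues of a quantum graph in terms of its length and topology.
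Throughout, $G$ is a finite connected graph with at least one edge, and loops and multiple edges are allowed.
A metric $\ell$ on $G$ turns each edge $e$ into an interval of length $\ell(e)>0$.
We write $L(G,\ell)$ for the sum of these lengths.
An eigenfunction of the Laplacian with Neumann vertex conditions is a nonzero continuous function $f$ on $G$ such that
\begin{equation}
	-f''=\lambda f \ \text{ on the edges},
	\qquad
	\sum_{e\sim v} f_e'(v)=0 \ \text{ at the vertices}.
\end{equation}
Here $f_e'(v)$ is the derivative at $v$ pointing into $e$, and both ends of a loop are counted.
We list the eigenvalues, with multiplicity, as
\begin{equation}
	0=\lambda_0(G,\ell)<\lambda_1(G,\ell)\le\lambda_2(G,\ell)\le\ldots
\end{equation}
The quantity to be estimated is
\begin{equation}
	\Lambda_j(G)=\sup_\ell \, L(G,\ell)^2\,\lambda_j(G,\ell).
\end{equation}
Write $p(G)$ for the number of vertices of degree one, which are called pendant vertices or leaves.
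Write $\beta(G)$ for the Betti number, that is, the number of edges minus the number of vertices plus one.

Kennedy, Kurasov, Malenov\'a, and Mugnolo~\cite{KKMM} bounded $\Lambda_1(G)$ by the number of edges.
For trees, Rohleder~\cite{R} obtained better bounds, and Band and L\'evy~\cite{BL} found the value of $\Lambda_1(G)$.
Ariturk~\cite[Theorem 1.1]{A} then found $\Lambda_j(G)$ for every tree and every $j$.

\begin{Theorem}
\label{thmtree}
If $G$ is a tree and $j\ge1$, then
\begin{equation}
\label{tree}
	\Lambda_j(G)=\bigg(j-1+\frac{p(G)}{2}\bigg)^2\pi^2.
\end{equation}
\end{Theorem}

The upper bound extends to graphs with cycles.
In the next theorem, the first estimate is due to Ariturk~\cite[Theorem 1.2]{A}, and the second to Berkolaiko, Kennedy, Kurasov, and Mugnolo~\cite[Theorem 4.9]{BKKM}.
By a cycle graph we mean a connected graph in which every vertex has degree two.

\begin{Theorem}
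\label{thmgraph}
For every $G$ and every $j\ge1$,
\begin{equation}
\label{graph1}
	\Lambda_j(G)\le\bigg(j-1+2\beta(G)+\frac{p(G)}{2}\bigg)^2\pi^2.
\end{equation}
Unless $G$ is a cycle graph, we also have
\begin{equation}
\label{graph2}
	\Lambda_j(G)\le\bigg(j-1+\frac{3\beta(G)}{2}+\frac{p(G)}{2}\bigg)^2\pi^2.
\end{equation}
\end{Theorem}

Our purpose is to give a simpler proof of these two theorems.
The difficulty lies in the upper bound for trees.
The proof in \cite{A} passes through an auxiliary Dirichlet problem, and uses an induction with four cases followed by an induction with two.
The shortest earlier proof known to us is that of \cite{BKKM}.
It is an induction over trees with mixed Dirichlet and Neumann conditions, whose key step is an interlacing inequality of Band, Berkolaiko, and Weyand~\cite{BBW} for detaching a suitably chosen branch.
Our argument for trees needs no induction, no interlacing inequality, and no auxiliary eigenvalue problem.
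We construct the test functions directly on the given tree.

\begin{Lemma}
\label{lemtest}
Let $j\ge1$, and let $(G,\ell)$ be a metric tree of length $j-1+p(G)/2$.
There is a space $W$ of continuous, piecewise smooth functions on $G$ such that $\dim W\ge j+1$ and
\begin{equation}
\label{test}
	\int_G|f'|^2\le\pi^2\int_G|f|^2 \qquad\text{for all } f\in W.
\end{equation}
\end{Lemma}

The idea is to view each edge as part of a slightly longer interval of integer length, which carries one arch of $|\sin\pi t|$ per unit of length.
An explicit formula makes the overhangs at each interior vertex add up to an integer.
If they add up to one, then the arches can be joined at that vertex without violating \eqref{test}.
If they add up to more, then we have gained enough arches to pay for making the functions vanish there.

Section 2 recalls the min-max principle, which is the only result from spectral theory that we use.
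It also contains the example needed for sharpness and two elementary lemmas.
Section 3 contains the proof of Lemma~\ref{lemtest}, followed by those of Theorem~\ref{thmgraph} and Theorem~\ref{thmtree}.

Several ingredients have earlier sources.
The reduction from graphs to trees in Lemma~\ref{lemcut} is that of \cite{BKKM}.
The nearly extremal metrics in Example~\ref{star} come from \cite{A}, as does the idea of allotting a quarter wavelength to each leaf.
The overhangs play the role of Pr\"ufer angles.
Related phase arguments appear in the work of Berkolaiko~\cite{B} on nodal counts and of Alon and Band~\cite{AB} on Neumann domains.
There the phases belong to solutions of the eigenvalue equation, whereas ours are read off from the lengths by addition.
The case of equality in \eqref{graph2} was studied by Kurasov and Serio~\cite{KS} and Serio~\cite{S}.
The article \cite{A} also computes $\Lambda_1$ for $K_4$ and for another special class of graphs, and we do not revisit those results.

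\section{Background}

Let $H^1(G,\ell)$ be the space of continuous real functions on $G$ whose restriction to every edge is of class $H^1$.
The min-max principle, for which we refer to \cite{BK}, states that
\begin{equation}
\label{minmax}
	\lambda_j(G,\ell)=\min_{\substack{W\subset H^1(G,\ell)\\ \dim W=j+1}}\ \max_{0\ne f\in W}\ \frac{\int_G|f'|^2}{\int_G|f|^2}.
\end{equation}
In particular, $L(G,\ell)^2\lambda_j(G,\ell)$ is unchanged when $\ell$ is multiplied by a constant.

\begin{Example}
\label{star}
Let $G$ be a tree with at least two edges, and fix $j\ge1$ and $\epsilon>0$.
Removing the leaves and their edges results in a subtree $C$, possibly a single vertex.
Choose a metric $\ell$ in which $C$ has length at most $\epsilon$, one leaf edge $e_1$ has length $j-1/2$, and the other leaf edges have length $1/2$.
Its total length $L$ lies between $j-1+p(G)/2$ and $j-1+p(G)/2+\epsilon$.
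We claim that
\begin{equation}
\label{stareq}
	\lambda_j(G,\ell)\ge\Big(\pi^{-1}+\sqrt{\epsilon L}\Big)^{-2}.
\end{equation}
Mark the $j$ points of $e_1$ at distances $1/2,3/2,\ldots,j-1/2$ from its leaf.
The last of these lies in $C$.
Every subspace of $H^1(G,\ell)$ of dimension $j+1$ contains some $f\ne0$ which vanishes at the marked points.
Write $f=g+h$, where $h$ equals $f$ on $C$ and is constant on each leaf edge.
The Cauchy--Schwarz inequality gives $|h|\le\sqrt\epsilon\,\|f'\|$ everywhere, where $\|\cdot\|$ is the norm of $L^2(G)$.
The function $g$ is zero on $C$ and at the marked points.
The rest of $G$ consists of intervals of length one with $g=0$ at both ends, and intervals of length $1/2$ with $g=0$ at one end.
Wirtinger's inequality therefore gives $\pi\|g\|\le\|g'\|\le\|f'\|$.
Thus $\|f\|\le(\pi^{-1}+\sqrt{\epsilon L})\|f'\|$, and \eqref{stareq} follows from \eqref{minmax}.
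\end{Example}

The next lemma opens the cycles of a graph.

\begin{Lemma}
\label{lemcut}
Let $\beta=\beta(G)$.
There is a tree $T$ with the same edges as $G$ such that $p(T)\le p(G)+2\beta$ and, for every metric $\ell$ and every $j$,
\begin{equation}
\label{cut}
	\lambda_j(G,\ell)\le\lambda_{j+\beta}(T,\ell).
\end{equation}
If $G$ is not a cycle graph, we can arrange that $p(T)=p(G)+\beta$.
\end{Lemma}

\begin{proof}
Choose an edge which lies on a cycle, and detach one of its ends from its vertex $v$.
The graph stays connected, and its Betti number drops by one.
Two pendant vertices are created if $v$ had degree two, and one is created otherwise.
In a connected graph which is not a cycle graph, every cycle contains a vertex of degree at least three, which we take as $v$.
The resulting graph has a pendant vertex, so it is again not a cycle graph.
After $\beta$ cuts we reach a tree $T$ with the stated number of leaves.

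The space $H^1(G,\ell)$ is defined inside $H^1(T,\ell)$ by $\beta$ linear equations.
Hence it meets every subspace of dimension $j+\beta+1$ in dimension at least $j+1$, and \eqref{minmax} gives \eqref{cut}.
\end{proof}

Finally, we record the inequality which will be used at the vertices.

\begin{Lemma}
\label{lemcot}
If $d\ge2$ and $a_1,\ldots,a_d$ are positive numbers with sum one, then $\sum_i\cot\pi a_i\ge0$.
\end{Lemma}

\begin{proof}
Let $a_1$ be the largest of the numbers.
The others are at most $1/2$, so $\cot\pi a_i\ge0$ for $i\ge2$.
Since $a_1\le1-a_2$ and the cotangent decreases on $(0,\pi)$, we also have $\cot\pi a_1\ge-\cot\pi a_2$.
\end{proof}

\section{Eigenvalue estimates}

We begin with the construction of the test functions.
A vertex is called interior if it is not a leaf, and $d(v)$ denotes the degree of $v$.

\begin{proof}[Proof of Lemma \ref{lemtest}]
Write $p=p(G)$ and $L=j-1+p/2$.

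\emph{Step 1: The overhangs.}
Let $\mu$ be the length measure on $G$ plus a point mass $1/2$ at each leaf.
Then $\mu(G)=j-1+p$ is an integer.
For an edge $e$ incident to a vertex $v$, let $B(v,e)$ be the component of $G\setminus\{v\}$ which contains the interior of $e$.
Define the overhang $a(v,e)$ by
\begin{equation}
	0\le a(v,e)<1, \qquad a(v,e)+\mu\big(B(v,e)\big)\in\Z,
\end{equation}
and put $s(v)=\sum_{e\sim v}a(v,e)$.
The sets $B(v,e)$ with $v$ fixed partition $G\setminus\{v\}$, so $s(v)\equiv\mu(\{v\})$ modulo one.
Thus $s(v)=1/2$ at a leaf, and $s(v)$ is a nonnegative integer at an interior vertex.
If $e$ joins $v$ to $w$, then $B(v,e)$ and $B(w,e)$ cover $G$ and overlap exactly in the interior of $e$.
Their measures add up to $\mu(G)+\ell(e)$, so
\begin{equation}
	n(e)=a(v,e)+\ell(e)+a(w,e)
\end{equation}
is a positive integer.

\emph{Step 2: The space $W$.}
Identify each edge $e=vw$ with the subinterval $[a(v,e),\,n(e)-a(w,e)]$ of $[0,n(e)]$.
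On this edge, consider the functions
\begin{equation}
	f(t)=c_{e,i}\,|\sin\pi t| \quad\text{for } t\in e\cap[i-1,i], \qquad i=1,\ldots,n(e),
\end{equation}
where the $c_{e,i}$ are real constants.
These functions are continuous along $e$.
Each set $e\cap[i-1,i]$ has positive length, because the overhangs are less than one.
Taking all the edges together, we obtain a space of dimension
\begin{equation}
\label{dimension}
	\sum_e n(e)=L+\sum_v s(v)=L+\frac p2+\sum_{v\text{ interior}}s(v).
\end{equation}
At an interior vertex $v$, a function in this space has $d(v)$ boundary values, one from each edge.
We make it continuous at $v$ as follows.
\begin{itemize}
	\item If $s(v)=0$, the values are already zero, and we impose nothing.
	\item If $s(v)=1$, we require the values to agree, which is $d(v)-1$ equations.
	\item If $s(v)\ge2$, we require the values to vanish, which is $d(v)$ equations.
\end{itemize}
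Let $W$ be the space of solutions.
At each interior vertex we have imposed at most $s(v)+d(v)-2$ linear equations.
In a tree, the numbers $d(v)-2$ sum to $-2$ over all the vertices, and hence to $p-2$ over the interior vertices.
Subtracting from \eqref{dimension}, we find
\begin{equation}
\label{count}
	\dim W\ge L+\frac p2-(p-2)=j+1.
\end{equation}

\emph{Step 3: The estimate.}
Let $f\in W$.
On each piece $e\cap[i-1,i]$ we have $f''=-\pi^2f$, and $f$ vanishes at the integer points.
Integrating by parts on every piece gives
\begin{equation}
\label{parts}
	\int_G|f'|^2-\pi^2\int_G|f|^2=-\sum_v f(v)\sum_{e\sim v}f_e'(v).
\end{equation}
Consider a vertex with $f(v)\ne0$.
On an incident edge $e$, at small distance $x$ from $v$, the function $f$ is a multiple of $\sin\pi(a(v,e)+x)$.
Therefore $a(v,e)>0$ for every such edge, and
\begin{equation}
\label{vertex}
	f(v)\sum_{e\sim v}f_e'(v)=\pi f(v)^2\sum_{e\sim v}\cot\pi a(v,e).
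\end{equation}
If $v$ is a leaf, this is zero, because its overhang is $1/2$.
If $v$ is interior, then $f(v)\ne0$ forces $s(v)=1$, and \eqref{vertex} is nonnegative by Lemma~\ref{lemcot}.
Hence the right side of \eqref{parts} is at most zero, which is \eqref{test}.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{thmgraph}]
Any metric on a tree $T$ can be rescaled to have length $k-1+p(T)/2$, for a given $k\ge1$.
Lemma~\ref{lemtest} and \eqref{minmax} then show that $\lambda_k\le\pi^2$, so
\begin{equation}
\label{treeupper}
	\Lambda_k(T)\le\bigg(k-1+\frac{p(T)}2\bigg)^2\pi^2.
\end{equation}
Take $T$ to be the tree of Lemma~\ref{lemcut}, and take $k=j+\beta(G)$.
By \eqref{cut}, we have $\Lambda_j(G)\le\Lambda_k(T)$.
Substituting $p(T)\le p(G)+2\beta(G)$ into \eqref{treeupper} gives \eqref{graph1}.
When $G$ is not a cycle graph, substituting $p(T)=p(G)+\beta(G)$ gives \eqref{graph2}.
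\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtree}]
The upper bound is \eqref{treeupper}.
If $G$ is a single edge, then $\lambda_j(G,\ell)=j^2\pi^2/L(G,\ell)^2$, and \eqref{tree} holds.
Otherwise, Example~\ref{star} shows that $\Lambda_j(G)\ge L^2(\pi^{-1}+\sqrt{\epsilon L})^{-2}$.
As $\epsilon\to0$, the length $L$ tends to $j-1+p(G)/2$, and the lower bound follows.
\end{proof}

\begin{Remark}
The Dirichlet estimates for trees which drive the inductions in \cite{A} and \cite{BKKM} come from the same count.
Impose Dirichlet conditions on a nonempty set $D$ of vertices of a tree, and let $q$ be the number of leaves outside $D$.
Scale so that $L=j-2+|D|+q/2$, and place the point masses of $\mu$ only at these $q$ leaves.
At each $v\in D$, the number $s(v)$ is an integer, and we require all the boundary values to vanish.
This takes no equations if $s(v)=0$ and $d(v)$ equations otherwise, so at most $s(v)+d(v)-1$ in either case.
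Then \eqref{count} becomes $\dim W\ge L+q/2-(q-2)-|D|=j$, and Step~3 is unchanged.
Hence, for every metric, the $j$th eigenvalue of this problem, counted from $j=1$, is at most $(j-2+|D|+q/2)^2\pi^2/L(G,\ell)^2$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AB}
L.~Alon and R.~Band,
\emph{Neumann domains on quantum graphs},
Ann. Henri Poincar\'e \textbf{22} (2021); arXiv:1911.12435.

\bibitem{A}
S.~Ariturk,
\emph{Eigenvalue estimates on quantum graphs},
arXiv:1609.07471 (2016).

\bibitem{BBW}
R.~Band, G.~Berkolaiko, and T.~Weyand,
\emph{Anomalous nodal count and singularities in the dispersion relation of honeycomb graphs},
J. Math. Phys. \textbf{56} (2015), 122111.

\bibitem{BL}
R.~Band and G.~L\'evy,
\emph{Quantum graphs which optimize the spectral gap},
Ann. Henri Poincar\'e \textbf{18} (2017), 3269--3323.

\bibitem{B}
G.~Berkolaiko,
\emph{A lower bound for nodal count on discrete and metric graphs},
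Comm. Math. Phys. \textbf{278} (2008), 803--819.

\bibitem{BKKM}
G.~Berkolaiko, J.~B. Kennedy, P.~Kurasov, and D.~Mugnolo,
\emph{Edge connectivity and the spectral gap of combinatorial and quantum graphs},
J. Phys. A \textbf{50} (2017), 365201; arXiv:1702.05264.

\bibitem{BK}
G.~Berkolaiko and P.~Kuchment,
\emph{Introduction to quantum graphs},
Math. Surveys Monogr., vol.~186, Amer. Math. Soc., Providence, RI, 2013.

\bibitem{KKMM}
J.~B. Kennedy, P.~Kurasov, G.~Malenov\'a, and D.~Mugnolo,
\emph{On the spectral gap of a quantum graph},
Ann. Henri Poincar\'e \textbf{17} (2016), 2439--2473.

\bibitem{KS}
P.~Kurasov and A.~Serio,
\emph{On the sharpness of spectral estimates for graph Laplacians},
Rep. Math. Phys. \textbf{82} (2018), 63--80.

\bibitem{R}
J.~Rohleder,
\emph{Eigenvalue estimates for the Laplacian on a metric tree},
Proc. Amer. Math. Soc. \textbf{145} (2017), 2119--2129.

\bibitem{S}
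A.~Serio,
\emph{On extremal eigenvalues of the graph Laplacian},
arXiv:2008.01542 (2020).

\end{thebibliography}

\end{document}
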